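\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th*}{Theorem}
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Prop}[Lm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Null}{\operatorname{Null}}

\title[Morse index stability for the Ginzburg-Landau approximation]{A Short Proof of Morse Index Stability for the Ginzburg-Landau Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Da Lio and Gianocca showed that the Morse index plus nullity is upper semicontinuous along critical points of the Ginzburg-Landau energy which converge, in the bubble tree sense, to harmonic maps into a sphere. We give a short proof of their theorem, for any finite number of bubbles. The proof uses no estimate in the neck regions, no small-energy regularity and no eigenfunctions of the approximating problems. After the variation is divided by $|u|$, the negative part of the second variation is a sum of Jacobians paired with the conserved current $u\wedge du$. By Wente's inequality, the convergence of the energy is then enough to pass to the limit.
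\end{abstract}

\maketitle

\section*{Introduction}

When a sequence of harmonic maps from a closed surface develops bubbles, its Morse index plus nullity is eventually at most the sum of the same quantities for the weak limit and the bubbles. This was proved by Yin \cite{Yin1,Yin2}, by Da Lio, Gianocca and Rivi\`ere \cite{DLGR}, who treat all conformally invariant Lagrangians, and by Hirsch and Lamm \cite{HiLa}. There are versions for Sacks-Uhlenbeck maps \cite{DLRS,Schl} and for degenerating domains \cite{DLGR,DLRS2}. The Ginzburg-Landau version, which is our subject, is due to Da Lio and Gianocca \cite{DLG}. All these works rely on fine estimates in the necks, the long annuli that join the different scales. The lower semicontinuity of the index is easier; see \cite{KaSt}.

Let $(\Sigma,h)$ be a closed oriented Riemannian surface. The harmonic maps $v\colon\Sigma\to S^n\subset\R^{n+1}$ are the critical points of $E(v)=\frac12\int_\Sigma|dv|^2$. They are smooth and solve $-\Delta v=|dv|^2v$. Their second variation is
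\begin{equation}\label{hessE}
D^2E(v)[\psi]=\int_\Sigma|d\psi|^2-|dv|^2|\psi|^2\qquad\text{on}\quad
V_v=\{\psi\in W^{1,2}(\Sigma,\R^{n+1}):\langle\psi,v\rangle=0\}.
\end{equation}
The $1$-form $v\wedge dv$, with components $v^\alpha dv^\beta-v^\beta dv^\alpha$ for $\alpha<\beta$, is co-closed \cite{Sha}. H\'elein \cite{Hel} proved regularity by combining this conservation law with the following inequality, which is the only non-elementary estimate we use (see \cite{Wen}, \cite[Lemma A.1]{BrCo} or \cite[Theorem 3.1.2]{Hel}).

\begin{Th*}[Wente]\label{wente}
Let $D\subset\R^2$ be the unit disc and $B,b\in C^\infty(\overline D)$. If $-\Delta\varphi=\nabla^\perp B\cdot\nabla b$ in $D$ and $\varphi=0$ on $\partial D$, then
\[
\|\nabla\varphi\|_{L^2(D)}\le C\,\|\nabla B\|_{L^2(D)}\|\nabla b\|_{L^2(D)}
\]
with a universal constant $C$.
\end{Th*}

The Ginzburg-Landau energy of $u\in W^{1,2}(\Sigma,\R^{n+1})$ is
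\[
E_\eps(u)=\int_\Sigma\frac12|du|^2+\frac{(1-|u|^2)^2}{4\eps^2}.
\]
Its critical points are the smooth solutions of
\begin{equation}\label{GL}
-\Delta u=\frac{1-|u|^2}{\eps^2}\,u,
\end{equation}
and their second variation, defined for all $w\in W^{1,2}(\Sigma,\R^{n+1})$, is
\begin{equation}\label{hessGL}
D^2E_\eps(u)[w]=\int_\Sigma|dw|^2-\frac{1-|u|^2}{\eps^2}|w|^2+\frac{2}{\eps^2}\langle u,w\rangle^2 .
\end{equation}
For both \eqref{hessE} and \eqref{hessGL}, $\Ind$ is the largest dimension of a subspace on which the form is negative definite, and $\Null$ is the dimension of its kernel.

Let $u_k$ be critical points of $E_{\eps_k}$ with $\eps_k\to0$. Let $u_\infty\colon\Sigma\to S^n$ be harmonic, and let $v^1,\dots,v^m$ be non-constant harmonic maps from $S^2=\C\cup\{\infty\}$ to $S^n$. We say that $u_k$ \emph{converges in the bubble tree sense} to $(u_\infty,v^1,\dots,v^m)$ if there are points $x_k^i\to a_i$ in $\Sigma$, scales $\delta_k^i\to0$, and finite sets $P_0\subset\Sigma$, $P_i\subset S^2$ with the following properties. We fix a conformal chart around each point of $\{a_1,\dots,a_m\}$, and in it we put $\Phi^i_k(y)=x_k^i+\delta_k^iy$.
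\begin{itemize}
\item[(B1)] $u_k\to u_\infty$ in $C^1_{loc}(\Sigma\setminus P_0)$, and $u_k\circ\Phi_k^i\to v^i$ in $C^1_{loc}(\C\setminus P_i)$.
\smallskip
\item[(B2)] For $i\ne j$, $\ \dfrac{\delta_k^i}{\delta_k^j}+\dfrac{\delta_k^j}{\delta_k^i}+\dfrac{\operatorname{dist}(x_k^i,x_k^j)}{\delta_k^i+\delta_k^j}\to\infty$.
\smallskip
\item[(B3)] $E_{\eps_k}(u_k)\to E(u_\infty)+\sum_{i=1}^mE(v^i)$.
\end{itemize}
This kind of convergence was established, for subsequences of sequences with bounded energy, by Lin and Wang \cite{LinWa,LinWa2}. Here, as in \cite{DLG}, it is the hypothesis. The notion used there (see \cite[Theorem 3]{DLG} and its proof) includes smooth local convergence and $L^1$ convergence of the energy densities, so it implies (B1) and (B3). Condition (B2) says that no bubble is counted twice, and it is empty if $m=1$.

The case $m=1$ of the next result is \cite[Theorem 5]{DLG}.

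\begin{Th*}\label{main}
Let $u_k\colon\Sigma\to\R^{n+1}$ be critical points of $E_{\eps_k}$, $\eps_k\to0$, which converge in the bubble tree sense to $(u_\infty,v^1,\dots,v^m)$. Then, for all large $k$,
\[
\Ind_{E_{\eps_k}}(u_k)+\Null_{E_{\eps_k}}(u_k)\le \Ind_E(u_\infty)+\Null_E(u_\infty)+\sum_{i=1}^m\big(\Ind_E(v^i)+\Null_E(v^i)\big).
\]
\end{Th*}

\medskip
\noindent\textbf{Discussion.}
One has to show that the negative part of \eqref{hessGL} loses no mass between the scales. In \cite{DLG} this follows from a pointwise decay estimate for the energy density in the necks. That estimate needs small-energy regularity, a Hodge decomposition on annuli, and the weighted Wente inequalities and dyadic iteration of \cite{DLGR}. The Hessians are then diagonalized with respect to weights built from the decay rate.

We replace all of this by one observation. Write $u=\rho\nu$ with $|\nu|=1$, and $w=\rho\psi$. The negative part of \eqref{hessGL} becomes $\int\rho^2|d\nu|^2|\psi|^2$, and for each component $f$ of $\psi$,
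\begin{equation}\label{key}
\rho^2|d\nu|^2f^2=\big\langle u\wedge du,\ (f\nu)\wedge d(f\nu)\big\rangle .
\end{equation}
The first factor on the right is co-closed, and the second has the form $a\,db-b\,da$. By Wente's inequality, changing the first factor by a co-closed form that is small in $L^2$ changes the integral very little. By (B3), a change of this kind makes $u_k\wedge du_k$ vanish outside the region where $u_k$ converges in $C^1$. Thus the necks never have to be examined.

Several ingredients come from earlier work. The closest in structure is \cite{HiLa}. From it we take the idea of normalizing variations with the energy density as a weight. Our Proposition \ref{noloss} is an analogue of \cite[Theorem 5.1]{HiLa}, which concerns eigenfunctions along harmonic maps and is proved through exponential decay in the necks. The final count, by linear independence of the limits, follows the pattern of \cite{Yin1,DLGR,HiLa,DLG}. The conservation law for \eqref{GL} and the equation for $|u|$ are used in \cite{LiRi,DLG}. The change of variable $w=\rho\psi$ is Jacobi's classical substitution, familiar in Ginzburg-Landau theory from \cite{LaMi}. Pairing the current with a cut-off multiple of the map goes back at least to Evans \cite{Ev}. What we add is the use of \eqref{key}, with the variation itself in place of the cut-off, together with the global approximation of the current in Lemma \ref{approx}.

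Unlike \cite{DLG}, we keep the last term of \eqref{hessGL}. It forces the limiting variations to be tangent to the sphere, so that all $\R^{n+1}$-valued variations of $u_k$ can be counted. The bound for any smaller space of variations follows.

\medskip
\noindent\textbf{Further directions.}
Our argument does not yield the pointwise estimate or the $L^{2,1}$ quantization of \cite{DLG}, which are of independent interest. It also uses the symmetry of the sphere, and we do not address the question, raised in \cite{DLG}, of general targets.

\numberwithin{equation}{section}

\section{Preliminaries and notation}

From now on $u_k$ is as in Theorem \ref{main}. The theorem will be proved by contradiction, so we may pass to subsequences freely.

It is convenient to view the limit as a single harmonic map. Let
\[
M=\Sigma\sqcup S^2\sqcup\dots\sqcup S^2\qquad(m\text{ spheres}),
\]
with the metric $g$ equal to $h$ on $\Sigma$ and round on the spheres. Let $v\colon M\to S^n$ be $u_\infty$ on $\Sigma$ and $v^i$ on the $i$-th sphere. Let $\Phi_k$ be the identity on $\Sigma$ and $\Phi_k^i$ on the part of the $i$-th sphere where this map is defined. We define $V_v$ and $D^2E(v)$ by \eqref{hessE} with $M$ in place of $\Sigma$. The right-hand side in Theorem \ref{main} is then $\Ind_E(v)+\Null_E(v)$.

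Along a subsequence, $(x_k^j-x_k^i)/\delta_k^i$ has a limit in $\C\cup\{\infty\}$ whenever $j\neq i$ and $a_j=a_i$. We add these limits and the point $\infty$ to $P_i$, we add the points $a_i$ to $P_0$, and we set $P=P_0\sqcup\dots\sqcup P_m\subset M$.

If $K\subset M\setminus P$ is compact, then \emph{$\Phi_k$ is a conformal embedding of a neighbourhood of $K$ into $\Sigma$ for large $k$}. Indeed, the image of the part of $K$ in the $i$-th sphere shrinks to $a_i\in P_0$, so only two spheres $i\ne j$ with $a_i=a_j$ could have overlapping images. Suppose that $\Phi_k^i(y_k)=\Phi_k^j(z_k)$ along a subsequence, with $y_k,z_k\in K$ and, say, $\delta_k^j\le\delta_k^i$. Then $|x_k^i-x_k^j|\le C\delta_k^i$, so (B2) gives $\delta_k^j/\delta_k^i\to0$. Hence $y_k=(x_k^j-x_k^i)/\delta_k^i+o(1)$ tends to a point of $P_i$, which is impossible. It remains to apply this to a compact neighbourhood of $K$.

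We write $\Phi_k^*h=\lambda_k^2g$. Thus $\lambda_k=1$ on $\Sigma$, and $\lambda_k$ is comparable to $\delta_k^i$ on compact subsets of $S^2\setminus P_i$. Conditions (B1) and (B3) now read
\begin{equation}\label{conv}
u_k\circ\Phi_k\to v\ \text{ in }C^1_{loc}(M\setminus P),\qquad E_{\eps_k}(u_k)\to\frac12\int_M|dv|^2 .
\end{equation}
We omit volume forms from integrals. For $1$-forms on a surface, both the density $\langle\alpha,\beta\rangle\,dvol$ and the property of being co-closed are conformally invariant.

\begin{Lm}\label{modulus}
We have $|u_k|\le1$, and $|u_k|\to1$ uniformly on $\Sigma$. Moreover $\eps_k/\lambda_k\to0$ locally uniformly on $M\setminus P$.
\end{Lm}

\noindent\textbf{Proof of Lemma \ref{modulus}.}
The first two assertions follow from a standard argument, as in \cite{BBH}. At a maximum point of $|u_k|^2$,
\[
0\le-\tfrac12\Delta|u_k|^2\le\eps_k^{-2}(1-|u_k|^2)|u_k|^2,
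\]
so $|u_k|\le1$. Then $|\Delta u_k|\le\eps_k^{-2}$, and the interior gradient estimate on discs of radius $\eps_k$ gives $|du_k|\le C/\eps_k$. Let $t_k=\max_\Sigma(1-|u_k|^2)$. By the gradient bound, $1-|u_k|^2\ge t_k/2$ on a disc of radius $c\,t_k\eps_k$. Hence, for every compact $K\subset M\setminus P$ and large $k$,
\[
c'\,t_k^4\le\int_\Sigma\frac{(1-|u_k|^2)^2}{4\eps_k^2}\le E_{\eps_k}(u_k)-\frac12\int_K|d(u_k\circ\Phi_k)|^2\ \longrightarrow\ \frac12\int_{M\setminus K}|dv|^2 .
\]
As $K$ is arbitrary, $t_k\to0$.

For the last assertion we must show that $\eps_k/\delta_k^i\to0$. On compact subsets of $\C$, equation \eqref{GL} gives $|\Delta(u_k\circ\Phi_k^i)|\le C(\delta_k^i/\eps_k)^2t_k$. If $\delta_k^i/\eps_k$ were bounded along a subsequence, then $\Delta v^i=0$ on $\C\setminus P_i$, and so on $\C$. By Liouville's theorem $v^i$ would be constant, contrary to our assumption. \qed

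\medskip
For large $k$ we can therefore write
\[
u_k=\rho_k\nu_k,\qquad\rho_k=|u_k|\ge\tfrac12,\qquad\nu_k\colon\Sigma\to S^n,
\]
and $\nu_k\circ\Phi_k\to v$ in $C^1_{loc}(M\setminus P)$. Multiplication by $\rho_k$ is an isomorphism of $W^{1,2}(\Sigma,\R^{n+1})$, so we may study the form $Q_k(\psi)=D^2E_{\eps_k}(u_k)[\rho_k\psi]$ in place of the second variation.

\begin{Lm}\label{subst}
For every $\psi\in W^{1,2}(\Sigma,\R^{n+1})$,
\[
Q_k(\psi)=\int_\Sigma\rho_k^2\Big(|d\psi|^2-|d\nu_k|^2|\psi|^2+\frac2{\eps_k^2}\langle u_k,\psi\rangle^2\Big).
\]
\end{Lm}

\noindent\textbf{Proof of Lemma \ref{subst}.}
We drop the index $k$. The scalar product of \eqref{GL} with $\nu$ is
\[
-\Delta\rho=\Big(\frac{1-\rho^2}{\eps^2}-|d\nu|^2\Big)\rho .
\]
Since $|d(\rho\psi)|^2=\rho^2|d\psi|^2+\langle d\rho,d(\rho|\psi|^2)\rangle$, an integration by parts gives
\[
\int_\Sigma|d(\rho\psi)|^2=\int_\Sigma\rho^2|d\psi|^2+\Big(\frac{1-\rho^2}{\eps^2}-|d\nu|^2\Big)\rho^2|\psi|^2 .
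\]
Insert this in \eqref{hessGL}. \qed

\section{Convergence of the negative part of the second variation}

\subsection{The conserved current}
Set
\[
X_k=u_k\wedge du_k=\rho_k^2\,\nu_k\wedge d\nu_k\quad\text{on }\Sigma,\qquad X=v\wedge dv\quad\text{on }M .
\]
These smooth $1$-forms are co-closed, because $u_k\wedge\Delta u_k=0$ and $v\wedge\Delta v=0$. From $|a\wedge b|^2=|a|^2|b|^2-\langle a,b\rangle^2$ we get
\[
|X_k|\le|du_k|,\qquad|X|=|dv|,\qquad|\nu_k\wedge d\nu_k|=|d\nu_k| .
\]
We use Wente's inequality in the following dual form.

\begin{Lm}\label{dual}
There is a constant $C=C(\Sigma,h)$ such that, for every smooth co-closed real $1$-form $Z$ on $\Sigma$ and all $a,b\in W^{1,2}(\Sigma)$,
\[
\Big|\int_\Sigma\langle Z,a\,db\rangle\Big|\le C\,\|Z\|_{L^2}\|a\|_{W^{1,2}}\|b\|_{W^{1,2}} .
\]
\end{Lm}

\noindent\textbf{Proof of Lemma \ref{dual}.}
By density we may take $a$ and $b$ smooth. Using a fixed partition of unity, we may also assume that $a$ is supported in a conformal disc $D$. There $Z=\nabla^\perp B$ for a smooth function $B$. With $\varphi$ as in Theorem \ref{wente}, the integral equals $\int_Da\,\nabla^\perp B\cdot\nabla b=\int_D\nabla a\cdot\nabla\varphi$, and the estimate follows. \qed

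\medskip
The next lemma removes the part of $X_k$ that lies between the scales, while preserving the conservation law.

\begin{Lm}\label{approx}
For every $\eta>0$ there is a smooth co-closed form $Y$ on $M$, with compact support $K\subset M\setminus P$, such that $\|X-Y\|_{L^2(M)}\le\eta$. For large $k$, let $Y_k$ be the push-forward of $Y$ by $\Phi_k$, extended by zero outside $\Phi_k(K)$. Then $Y_k$ is smooth and co-closed on $\Sigma$, and
\[
\limsup_{k\to\infty}\|X_k-Y_k\|_{L^2(\Sigma)}\le\eta .
\]
\end{Lm}

\noindent\textbf{Proof of Lemma \ref{approx}.}
Near each $p\in P$ write $X=*dB_p$ with $B_p$ smooth and $B_p(p)=0$. Let $\chi_p$ be a cut-off function equal to $1$ on the disc of radius $r$ about $p$, supported in the disc of radius $2r$, with $|d\chi_p|\le C/r$. The form
\[
Y=X-\sum_{p\in P}*d(\chi_pB_p)
\]
is co-closed and vanishes near $P$. Since $|d(\chi_pB_p)|\le C$, we have $\|X-Y\|_{L^2}\le Cr\le\eta$ for small $r$.

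As $\Phi_k$ is a conformal embedding near $K$, the form $Y_k$ is smooth and co-closed, and $\|Y_k\|_{L^2}=\|Y\|_{L^2}$. By \eqref{conv},
\[
\int_\Sigma\langle X_k,Y_k\rangle=\int_K\langle\Phi_k^*X_k,Y\rangle\to\int_M\langle X,Y\rangle,\qquad
\|X_k\|_{L^2}^2\le2E_{\eps_k}(u_k)\to\|X\|_{L^2}^2 .
\]
Expanding the square gives $\limsup_k\|X_k-Y_k\|^2_{L^2}\le\|X-Y\|^2_{L^2}$. \qed

\subsection{Limits of variations}
For scalar or vector-valued $W^{1,2}$ functions on $\Sigma$ we use the Hilbert norm
\[
\|\psi\|_k^2=\int_\Sigma|d\psi|^2+\big(1+|d\nu_k|^2\big)|\psi|^2 .
\]
We say that $\psi_k$ \emph{has limit} $\psi$ if $\psi\in W^{1,2}(M,\R^{n+1})$ and $\psi_k\circ\Phi_k\rightharpoonup\psi$ weakly in $W^{1,2}_{loc}(M\setminus P)$. By Rellich's theorem the convergence is then strong in $L^2_{loc}(M\setminus P)$. By conformal invariance and weak lower semicontinuity on compact subsets of $M\setminus P$,
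\begin{equation}\label{lsc}
\int_M|d\psi|^2\le\liminf_{k\to\infty}\int_\Sigma|d\psi_k|^2 .
\end{equation}

\begin{Lm}\label{compact}
If $\|\psi_k\|_k\le1$, then a subsequence of $\psi_k$ has a limit.
\end{Lm}

\noindent\textbf{Proof of Lemma \ref{compact}.}
On the component $\Sigma$ of $M$ the sequence is bounded in $W^{1,2}$. On the $i$-th sphere, for $K\subset S^2\setminus P_i$ compact and $k$ large, conformal invariance gives
\[
\int_K|d(\psi_k\circ\Phi_k)|^2+|d(\nu_k\circ\Phi_k)|^2\,|\psi_k\circ\Phi_k|^2\le1 .
\]
Since $v^i$ is not constant, there is a closed disc in $S^2\setminus P_i$ on which $|d(\nu_k\circ\Phi_k)|\ge c>0$ for large $k$. So $\psi_k\circ\Phi_k$ is bounded in $L^2$ on this disc. By Poincar\'e's inequality it is bounded in $W^{1,2}_{loc}$ on the connected set $S^2\setminus P_i$.

A subsequence therefore converges weakly in $W^{1,2}_{loc}(M\setminus P)$ to a map $\psi$ with $d\psi\in L^2(M\setminus P)$. The finite set $P$ is removable for such maps: the truncations of each component of $\psi$ belong to $W^{1,2}(M)$, as one sees by cutting off near $P$, and they are bounded in $W^{1,2}(M)$ by Poincar\'e's inequality. Hence $\psi\in W^{1,2}(M,\R^{n+1})$. \qed

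\medskip
The following proposition takes the place of the neck analysis. The maps $\psi_k$ in it need not satisfy any equation.

\begin{Prop}\label{noloss}
If $\|\psi_k\|_k\le1$ and $\psi_k$ has limit $\psi$, then
\[
\lim_{k\to\infty}\int_\Sigma\rho_k^2|d\nu_k|^2|\psi_k|^2=\int_M|dv|^2|\psi|^2 .
\]
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{noloss}.}
Fix $\eta>0$ and take $Y$, $K$, $Y_k$ from Lemma \ref{approx}. We split
\[
\int_\Sigma\rho_k^2|d\nu_k|^2|\psi_k|^2
=\underbrace{\int_\Sigma\langle X_k-Y_k,\nu_k\wedge d\nu_k\rangle|\psi_k|^2}_{I_k}
+\underbrace{\int_\Sigma\langle Y_k,\nu_k\wedge d\nu_k\rangle|\psi_k|^2}_{J_k}.
\]
For a scalar function $f\in W^{1,2}(\Sigma)$, the relations $\nu_k\wedge\nu_k=0$ and $\langle\nu_k,d\nu_k\rangle=0$ give
\[
f^2\,\nu_k\wedge d\nu_k=(f\nu_k)\wedge d(f\nu_k),\qquad\|f\nu_k\|_{W^{1,2}}=\|f\|_k .
\]
Let $f$ run over the components of $\psi_k$. Then $I_k$ becomes a finite sum of integrals $\pm\int\langle Z,a\,db\rangle$, where $Z$ is a component of the co-closed form $X_k-Y_k$ and $a,b$ are components of $f\nu_k$. By Lemmas \ref{dual} and \ref{approx},
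\[
\limsup_{k\to\infty}|I_k|\le C\limsup_{k\to\infty}\|X_k-Y_k\|_{L^2}\|\psi_k\|_k^2\le C\eta,
\]
where $C$ depends only on $(\Sigma,h)$ and $n$.

On $K$, the forms $\Phi_k^*(\nu_k\wedge d\nu_k)$ converge uniformly to $X$, and $\psi_k\circ\Phi_k\to\psi$ in $L^2$. Therefore
\[
J_k=\int_K\big\langle Y,\Phi_k^*(\nu_k\wedge d\nu_k)\big\rangle\,|\psi_k\circ\Phi_k|^2\ \longrightarrow\ \int_M\langle Y,X\rangle|\psi|^2 .
\]
This limit differs from $\int_M|X|^2|\psi|^2=\int_M|dv|^2|\psi|^2$ by at most $\eta\,\|X\|_{L^\infty}\|\psi\|_{L^4}^2$, and $\psi\in L^4(M)$ by Sobolev's embedding. Now let $\eta\to0$. \qed

\section{Main theorem}

The forms \eqref{hessE} and \eqref{hessGL} are compact perturbations of the squared $W^{1,2}$ norm. By the spectral theorem, for each of them $\Ind+\Null$ is finite and equals the largest dimension of a subspace on which the form is $\le0$.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
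Let $N=\Ind_E(v)+\Null_E(v)+1$ and suppose that the theorem fails. Then, along a subsequence, $Q_k\le0$ on some $N$-dimensional subspace of $W^{1,2}(\Sigma,\R^{n+1})$. Choose a basis $\psi_k^1,\dots,\psi_k^N$ of this subspace which is orthonormal for $\|\cdot\|_k$. By Lemma \ref{compact} we may assume that each $\psi_k^j$ has a limit $\psi^j$.

Fix a unit vector $c\in\R^N$ and put $\psi_k=\sum_jc_j\psi_k^j$ and $\psi=\sum_jc_j\psi^j$. Then $\|\psi_k\|_k=1$, $Q_k(\psi_k)\le0$, and $\psi_k$ has limit $\psi$. Lemma \ref{subst} and Proposition \ref{noloss} give
\begin{equation}\label{final}
\int_\Sigma\rho_k^2|d\psi_k|^2+\frac2{\eps_k^2}\int_\Sigma\rho_k^2\langle u_k,\psi_k\rangle^2\ \le\ \int_\Sigma\rho_k^2|d\nu_k|^2|\psi_k|^2\ \longrightarrow\ \int_M|dv|^2|\psi|^2 .
\end{equation}

\medskip
\noindent\textbf{Step 1: $\psi\in V_v$.}
By \eqref{final}, $\eps_k^{-2}\int_\Sigma\langle u_k,\psi_k\rangle^2$ is bounded. For compact $K\subset M\setminus P$, a change of variables and Lemma \ref{modulus} give
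\[
\int_K\langle v,\psi\rangle^2=\lim_{k\to\infty}\int_K\langle u_k\circ\Phi_k,\psi_k\circ\Phi_k\rangle^2\le C\lim_{k\to\infty}\,\sup_K\frac{\eps_k^2}{\lambda_k^2}=0 .
\]

\medskip
\noindent\textbf{Step 2: $D^2E(v)[\psi]\le0$.}
Since $\rho_k\to1$ uniformly, \eqref{lsc} and \eqref{final} give $\int_M|d\psi|^2\le\int_M|dv|^2|\psi|^2$.

\medskip
\noindent\textbf{Step 3: $\psi\ne0$.}
If $\psi=0$, then \eqref{final} shows that $\int_\Sigma|d\psi_k|^2+|d\nu_k|^2|\psi_k|^2\to0$. Moreover $\psi_k$ is bounded in $W^{1,2}(\Sigma)$ and has weak limit $\psi|_\Sigma=0$, so $\int_\Sigma|\psi_k|^2\to0$ by Rellich's theorem. This contradicts $\|\psi_k\|_k=1$.

\medskip
\noindent\textbf{End of the proof.}
The three steps hold for every unit vector $c$. Hence $\psi^1,\dots,\psi^N$ are linearly independent and span a subspace of $V_v$ on which $D^2E(v)\le0$. This gives $N\le\Ind_E(v)+\Null_E(v)$, contrary to the choice of $N$. \qed

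\begin{thebibliography}{99}

\bibitem{BBH} Bethuel, F.; Brezis, H.; H\'elein, F. \emph{Asymptotics for the minimization of a Ginzburg-Landau functional.} Calc. Var. Partial Differential Equations 1 (1993), 123--148.

\bibitem{BrCo} Brezis, H.; Coron, J.-M. \emph{Multiple solutions of $H$-systems and Rellich's conjecture.} Comm. Pure Appl. Math. 37 (1984), 149--187.

\bibitem{DLG} Da Lio, F.; Gianocca, M. \emph{Morse index stability for the Ginzburg-Landau approximation.} arXiv:2406.07317.

\bibitem{DLGR} Da Lio, F.; Gianocca, M.; Rivi\`ere, T. \emph{Morse index stability for critical points to conformally invariant Lagrangians.} arXiv:2212.03124.

\bibitem{DLRS} Da Lio, F.; Rivi\`ere, T.; Schlagenhauf, D. \emph{Morse index stability for sequences of Sacks-Uhlenbeck maps into a sphere.} arXiv:2502.09600.

\bibitem{DLRS2} Da Lio, F.; Rivi\`ere, T.; Schlagenhauf, D. \emph{Improved Morse index stability for sequences of harmonic maps from degenerating Riemann surfaces.} arXiv:2604.17495.

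\bibitem{Ev} Evans, L. C. \emph{Partial regularity for stationary harmonic maps into spheres.} Arch. Rational Mech. Anal. 116 (1991), 101--113.

\bibitem{Hel} H\'elein, F. \emph{Harmonic maps, conservation laws and moving frames.} Second edition. Cambridge Tracts in Mathematics 150, Cambridge University Press, 2002.

\bibitem{HiLa} Hirsch, J.; Lamm, T. \emph{Index estimates for sequences of harmonic maps.} arXiv:2212.13808.

\bibitem{KaSt} Karpukhin, M.; Stern, D. \emph{Min-max harmonic maps and a new characterization of conformal eigenvalues.} arXiv:2004.04086.

\bibitem{LaMi} Lassoued, L.; Mironescu, P. \emph{Ginzburg-Landau type energy with discontinuous constraint.} J. Anal. Math. 77 (1999), 1--26.

\bibitem{LiRi} Lin, F.-H.; Rivi\`ere, T. \emph{A quantization property for static Ginzburg-Landau vortices.} Comm. Pure Appl. Math. 54 (2001), 206--228.

\bibitem{LinWa} Lin, F.-H.; Wang, C. \emph{Harmonic and quasi-harmonic spheres.} Comm. Anal. Geom. 7 (1999), 397--429.

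\bibitem{LinWa2} Lin, F.-H.; Wang, C. \emph{Harmonic and quasi-harmonic spheres, Part II.} Comm. Anal. Geom. 10 (2002), 341--375.

\bibitem{Schl} Schlagenhauf, D. \emph{Stability of the Morse index for the $p$-harmonic approximation of harmonic maps into homogeneous spaces.} arXiv:2506.10761.

\bibitem{Sha} Shatah, J. \emph{Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model.} Comm. Pure Appl. Math. 41 (1988), 459--469.

\bibitem{Wen} Wente, H. C. \emph{An existence theorem for surfaces of constant mean curvature.} J. Math. Anal. Appl. 26 (1969), 318--344.

\bibitem{Yin1} Yin, H. \emph{Higher order neck analysis of harmonic maps and its applications.} arXiv:1904.07354.

\bibitem{Yin2} Yin, H. \emph{Generalized neck analysis of harmonic maps from surfaces.} arXiv:2006.11961.

\end{thebibliography}

\end{document}
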